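\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\GUT}{\mathrm{GUT}}
\newcommand{\const}{\mathrm{const}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\begin{center}
\large \bf
On Minimal Time Variations of Gravitational and Yang-Mills Constants
in Friedmann-Calabi-Yau Cosmology
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We find how fast Newton's constant $G$ and the Yang-Mills constant must vary
in $10$-dimensional Friedmann-Calabi-Yau cosmology, without imposing energy
conditions. For a finite epoch the least variation per Hubble time is of order
$\alpha' H^2$. We compute its coefficient and obtain exact solutions, including
ones with $\Lambda$CDM expansion, that attain it and obey the observational
bounds. For eternal acceleration and the heterotic sign of the Gauss-Bonnet
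term, both variations can stay small if and only if $\int H^3dt$ converges.
If it diverges, the relative rate of one of the constants must reach
$0.440\ldots H$ at late times. This number is optimal and does not depend on
$\alpha'$.
\end{abstract}

\section{Introduction}

The question whether Newton's constant $G$ changes with cosmic time goes back
to Dirac \cite{Dir}. It arises naturally in superstring theories
\cite{GS,GHMR}, where $G$ and the gauge couplings are functions of the dilaton
and of the volume of the internal space.

Observations leave little room for such changes. In units of the Hubble
parameter $H$,
\begin{equation}\label{obs}
 |\dot G/(GH)|<10^{-3},\qquad |\dot\alpha/(\alpha H)|\lesssim 10^{-6},
\end{equation}
where $\alpha$ is the fine structure constant. The first bound is the one
adopted in \cite{IM}, and the second follows from \cite{Ros}.

Friedmann-Calabi-Yau (FCY) cosmology is a model in which these variations can
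be calculated. It is built on $10$-dimensional Yang-Mills supergravity with
Chern-Simons and Gauss-Bonnet terms \cite{GS,Zw,CHSW}, and was studied in
\cite{WuW,BIM,IM88}. Ivashchuk and Melnikov \cite{IM} proved that, whatever the
matter source, $G$ and the Yang-Mills constant $g_{\GUT}$ cannot both be
exactly constant while the Universe accelerates \cite{Riess,Perl}. Their
argument gives no estimate of the variation. They left open whether the model
has exact solutions compatible with (\ref{obs}).

Accelerating solutions with small or zero $\dot G$ were later found in
Einstein-Gauss-Bonnet models \cite{IK,EI}, including a $10$-dimensional one
with a Calabi-Yau space and a Yang-Mills field \cite{IEK}. These models have no
dilaton, so they lack the equation responsible for the obstruction of
\cite{IM}. Solutions with a dilaton, for special sources, were studied in
\cite{BGO,KM,MOW}. Lower bounds on $\dot G$ are known for Einstein gravity
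with extra dimensions \cite{Wes,SW,SW2,MSW}, but they rest on energy
conditions. The heterotic no-go theorems of \cite{GMQS,GJZ,KMMS} do not allow
an arbitrary matter source and do not estimate the variation of the constants.

Here we replace the statement of \cite{IM} by optimal quantitative ones. As in
\cite{IM}, the density and the pressures are unrestricted.

For a finite epoch with a prescribed scale factor we prove an explicit lower
bound on $\max|\dot G/(GH)|+2\max|\dot g_{\GUT}/(g_{\GUT}H)|$. It contains the
result of \cite{IM}. At small curvature it is attained, up to a controlled
relative error, however the variation is shared between the two constants. This
solves the open problem of \cite{IM}.

For eternal acceleration we obtain a much stronger obstruction. Suppose that
$\int H^3dt=\infty$, as in the $\Lambda$CDM model. For the heterotic sign of
the Gauss-Bonnet term we prove that
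\begin{equation}\label{main}
 \limsup_{t\to\infty}\ \max\left\{\left|\frac{\dot G}{GH}\right|,\
 \left|\frac{\dot g_{\GUT}}{g_{\GUT}H}\right|\right\}\ \geq\ \delta_*
 =0.440\ldots,
\end{equation}
where $\delta_*$ is the smallest positive root of
\begin{equation}\label{quartic}
 35\delta^4-540\delta^3+2376\delta^2-3888\delta+1296=0 .
\end{equation}
For the opposite sign, either (\ref{main}) holds or $g^2_{\GUT}/G\to\infty$.
Neither the number $\delta_*$ nor the condition $\int H^3dt=\infty$ can be
improved. The result also holds in the presence of an axion flux, for which the
conclusion of \cite{IM} can fail.

\section{The model}

The bosonic action is \cite{WuW,IM}
\begin{eqnarray}
 S&=&\int d^{10}x\sqrt{-g}\,\Big\{\frac{R}{2\kappa^2}
 -\frac34\kappa^2\varphi^{-3/2}\cH_{MNP}^2
 -\frac{9}{16\kappa^2}(\partial_M\ln\varphi)^2\nonumber\\
 &&+\frac{\eps}{4}\varphi^{-3/4}\Big[\frac1{30}\tr F_{MN}^2
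 +R_{MNPQ}^2-4R_{MN}^2+R^2\Big]\Big\}.\label{act}
\end{eqnarray}
Here $\varphi$ is the dilaton, $F=dA+A\wedge A$ is the $SO(32)$ or
$E_8\times E_8$ field strength, and $\cH=dB-\omega_{3Y}+\omega_{3L}$ includes
the Yang-Mills and Lorentz Chern-Simons forms. The action printed in \cite{IM}
has $\eps=-1$. With anti-Hermitian generators the Yang-Mills energy is positive
for $\eps=+1$, which is the usual heterotic sign. We treat both signs.

The manifold is $\mathbb{R}\times M^3_k\times K$, where $M^3_k$ has constant
curvature $k=0,\pm1$ and $K$ is a Calabi-Yau threefold. The FCY ansatz is
\begin{equation}\label{ans}
 g^{(10)}=-dt\otimes dt+a^2(t)g^{(3)}+b^2(t)g^{(6)},\qquad
 \varphi=\varphi(t),\qquad \cH=0,
\end{equation}
with $A$ equal to the spin connection of $K$ embedded in the gauge algebra.
The scale factors $a,b$ are the $a_3,a_6$ of \cite{IM}. Matter enters only the
metric equations, through
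\begin{equation}\label{T}
 T=\rho(t)\,dt\otimes dt+p_3(t)a^2g^{(3)}+p_6(t)b^2g^{(6)} .
\end{equation}
All functions are smooth, and $\dot a>0$. We write
\[
 H=\frac{\dot a}{a},\qquad h=\frac{\dot b}{b},\qquad X=H^2+\frac{k}{a^2},
 \qquad q=-\frac{a\ddot a}{\dot a^2},
\]
\[
 u=-\tfrac34\ln\varphi,\qquad \ell^2=\kappa^2e^u,\qquad W=\ell^{-2}.
\]
The length $\ell$ is the string scale: $\ell^2=\alpha'/4$ in string units.

The effective $4D$ constants are \cite{IM}
\[
 G=\const\cdot b^{-6},\qquad g_{\GUT}=\const\cdot b^{-3}\varphi^{3/8},
\]
so that $g_{\GUT}^2/G=\const\cdot W$. We measure their variations by
\begin{equation}\label{rates}
 \xi=\frac{\dot G}{GH}=-\frac{6h}{H},\qquad
 \zeta=\frac{\dot g_{\GUT}}{g_{\GUT}H},\qquad
 v=\frac{\dot u}{H}=\xi-2\zeta .
\end{equation}

Let us reduce the field equations. By Section 2 of \cite{IM}, for any $a$, $b$
and $\varphi$ one can choose $B$ so that $\cH=0$ on each domain with trivial
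third cohomology, and the equations for $B$ and $A$ then hold identically.

In an orthonormal frame the Riemann tensor of (\ref{ans}) is a sum of two
parts. The first is diagonal on the coordinate planes, with curvatures
$\ddot a/a$, $\ddot b/b$, $X$, $Hh$, $h^2$ for planes of types $0i$, $0m$,
$ij$, $im$, $mn$. Here $i,j$ refer to $M^3_k$ and $m,n$ to $K$. This part is
invariant under $O(3)\times O(6)$, and so is $\nabla\nabla\varphi$. The second
part is $b^{-2}R^{(6)}_{mnpq}$, which is traceless.

In the dilaton and metric equations a term linear in $R^{(6)}$ has at most two
free indices. It therefore contains a trace of $R^{(6)}$ and vanishes. The
terms quadratic in $R^{(6)}$ cancel the Yang-Mills terms, because
\[
 \tfrac1{30}\tr F_{mn}F_{pq}=-R^{(6)}_{mnrs}R^{(6)\,rs}_{pq}.
\]
Hence the equations are those for a flat $K$ without a gauge field. In
particular, the metric equations always give a tensor $T$ of the form
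(\ref{T}), and they merely determine $\rho$, $p_3$ and $p_6$. It follows that
$(a,b,\varphi)$ is an FCY solution if and only if it obeys the dilaton equation
\begin{equation}\label{dil}
 \ddot u+(3H+6h)\dot u=\tfrac18\eps\ell^2\cG ,
\end{equation}
where $\cG$ is the Gauss-Bonnet invariant of the diagonal part.

This invariant is $8$ times the sum of the products of curvatures over
unordered pairs of disjoint coordinate planes:
\begin{eqnarray*}
 \tfrac18\cG&=&\frac{\ddot a}{a}(3X+36Hh+45h^2)
 +\frac{\ddot b}{b}(18X+90Hh+60h^2)\\
 &&+18XHh+45Xh^2+90H^2h^2+180Hh^3+45h^4 .
\end{eqnarray*}
Put
\[
 U=\dot a^3+3k\dot a,\qquad \Sigma=18X+45Hh+20h^2,\qquad
 \Pi=21h^2(3X+10Hh+5h^2).
\]
Using $\dot H=\ddot a/a-H^2$, $\dot h=\ddot b/b-h^2$ and
$\dot X=2H(\ddot a/a-X)$, one checks that
\begin{equation}\label{id}
 \tfrac18a^3\cG=\frac{d}{dt}(U+a^3h\Sigma)+a^3\Pi .
\end{equation}
Now multiply (\ref{dil}) by $\eps a^3W$ and use $\dot W=-\dot uW$ and
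$\dot u+6h=-2\zeta H$. We obtain the equivalent equation
\begin{equation}\label{bal}
 \frac{d}{dt}\big(\eps a^3HWv-a^3h\Sigma-U\big)
 =a^3\big(\Pi+2\eps WH^2v\zeta\big).
\end{equation}
The right-hand side contains no second derivatives and is at least quadratic in
the variations. All our estimates are based on this balance law.

The source is found as follows. With $V=a^3b^6$, relation (\ref{id}) gives the
reduced Lagrangian (multiplied by $\kappa^2$)
\begin{eqnarray*}
 L&=&V\big(\dot u^2-3H^2-18Hh-15h^2+3k/a^2\big)\\
 &&-2\eps\ell^2b^6\big[(\dot u+6h)(U+a^3h\Sigma)-a^3\Pi\big].
\end{eqnarray*}
Regarding $L$ as a function of $\ln a$, $\ln b$, $u$ and their velocities
$H$, $h$, $\dot u$, we have
\begin{gather}
 \kappa^2V\rho=L-HL_H-hL_h-\dot uL_{\dot u},\nonumber\\
 3\kappa^2Vp_3=\tfrac{d}{dt}L_H-L_{\ln a},\qquad
 6\kappa^2Vp_6=\tfrac{d}{dt}L_h-L_{\ln b}.\label{src}
\end{gather}

\section{Solutions with slowly varying $b$ and $\varphi$}

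Fix a scale factor $a(t)$ on $I=[t_1,t_2]$ with $q\leq1$. This covers every
accelerating epoch, as well as the radiation and matter eras. Fix also
$\ell_1=\ell(t_1)$, and define
\[
 m=a^3H,\qquad N=\ln\frac{a(t_2)}{a(t_1)},\qquad
 \eta=\ell_1^2\max_I\Big(H^2+\frac{|k|}{a^2}\Big),
\]
\begin{equation}\label{mu}
 \mu=\max_{s,t\in I}\frac{|U(t)-U(s)|}{m(s)+m(t)} .
\end{equation}
Since $U=m(H^2+3k/a^2)$, we have $\ell_1^2\mu\leq3\eta$. Moreover, $\mu=0$ only
if $U$, and hence $\dot a$, is constant on $I$. The quantity to be minimized is
\[
 \Delta=\max_I|\xi|+2\max_I|\zeta| .
\]

({\bf A.}) \emph{The lower bound.} Consider a solution with $\Delta\leq1$ and
put $r=\ell_1^2W$. By (\ref{rates}),
\[
 |v|\leq\Delta,\qquad |2v\zeta|\leq\Delta^2,\qquad |h|\leq\Delta H/6,\qquad
 |\ln r|\leq\Delta N .
\]
Integration of (\ref{bal}) from $s$ to $t>s$ gives
\begin{equation}\label{int}
 \eps\,[\,mrv\,]_s^t-\ell_1^2\,[\,U\,]_s^t=D(s,t),
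\end{equation}
where
\[
 D(s,t)=\ell_1^2\,[\,a^3h\Sigma\,]_s^t
 +\int_s^t a^3\big(\ell_1^2\Pi+2\eps rH^2v\zeta\big)\,dt' .
\]
We have
\[
 \ell_1^2|h\Sigma|\leq\tfrac16\big(18+\tfrac{45}{6}+\tfrac{20}{36}\big)
 \eta\Delta H\leq5\eta\Delta H,
\]
\[
 \ell_1^2|\Pi|\leq\tfrac{21}{36}\big(3+\tfrac{10}{6}+\tfrac{5}{36}\big)
 \eta\Delta^2H^2\leq3\eta\Delta^2H^2 .
\]
Also $\dot m=(2-q)mH\geq a^3H^2$, so $m$ increases and
$\int_s^ta^3H^2dt'\leq m(t)$. Therefore
\begin{equation}\label{D}
 |D(s,t)|\leq5\eta\Delta\,\big(m(s)+m(t)\big)
 +\big(3\eta+e^{\Delta N}\big)\Delta^2m(t).
\end{equation}
Dividing (\ref{int}) by $m(s)+m(t)$ and maximizing over $s,t$, we get
\begin{equation}\label{low}
 \Delta\,e^{\Delta N}(1+\Delta+8\eta)\ \geq\ \ell_1^2\mu .
\end{equation}
No smallness of the curvature has been assumed. For $\Delta=0$ this gives
$\ddot a=0$, which is the result of \cite{IM}.

Suppose from now on in this section that
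\begin{equation}\label{small}
 \eta(1+N)\leq10^{-3}.
\end{equation}
If $\Delta\leq\ell_1^2\mu$, then $\Delta\leq3\eta$, and (\ref{low}) gives
$\Delta\geq\ell_1^2\mu\,e^{-3\eta N}/(1+11\eta)$. So every solution obeys
\begin{equation}\label{low2}
 \Delta\geq\ell_1^2\mu\,[\,1-11\eta(1+N)\,].
\end{equation}

({\bf B.}) \emph{Solutions that attain the bound.} If $\mu=0$, constant $b$ and
$\varphi$ solve (\ref{bal}). Let $\mu>0$. Choose $\theta\in[0,1]$ and put
$b=\const\cdot e^{-\theta u/6}$. Then
\[
 \xi=\theta v,\qquad 2\zeta=-(1-\theta)v,\qquad \Delta=\max_I|v| ,
\]
and (\ref{bal}) becomes a second-order equation for $u$.

By (\ref{mu}) the intervals $[U(t)-\mu m(t),\,U(t)+\mu m(t)]$, $t\in I$,
intersect pairwise. Hence they have a common point $U_0$, and
$|U-U_0|\leq\mu m$ on $I$. We take the initial data
\[
 \ell(t_1)=\ell_1,\qquad \eps\,m(t_1)v(t_1)=\ell_1^2\,(U(t_1)-U_0).
\]
Let $\nu(t)$ be the maximum of $|v|$ on $[t_1,t]$. Initially
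$\nu\leq\ell_1^2\mu$.

As long as $\nu\leq2\ell_1^2\mu$, we have $\nu\leq6\eta$ and
$e^{\nu N}\leq1+7\eta N\leq1.007$. The coefficient of $\ddot u$ in (\ref{bal})
is
\[
 a^3\ell_1^{-2}\big[\eps r+\theta\ell_1^2(3X+15Hh+10h^2)\big].
\]
It does not vanish, since $r>0.99$ and the second term in the bracket is at
most $6\eta$ in modulus. So the equation is regular in this range.

Relation (\ref{int}) now reads $\eps mrv=\ell_1^2(U-U_0)+D(t_1,t)$. Applying
(\ref{D}) on $[t_1,t]$, with $\nu$ in place of $\Delta$, we find
\begin{eqnarray*}
 |v(t)|&\leq&e^{\nu N}\big[\ell_1^2\mu+10\eta\nu
 +(3\eta+e^{\nu N})\nu^2\big]\\
 &\leq&\ell_1^2\mu\,(1+7\eta N)(1+33\eta)\ \leq\
 \ell_1^2\mu\,[\,1+40\eta(1+N)\,].
\end{eqnarray*}
By (\ref{small}) this is at most $1.04\,\ell_1^2\mu$. So $\nu$ never reaches
$2\ell_1^2\mu$, and the solution exists on the whole of $I$.

We have proved the following.

\medskip\noindent
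{\bf Theorem 1.} \emph{Let $\dot a>0$ and $q\leq1$ on $I$, and let
$\eps=\pm1$, $k=0,\pm1$. Every FCY solution with this scale factor and
$\Delta\leq1$ obeys (\ref{low}). If (\ref{small}) holds, every solution obeys
(\ref{low2}), and for each $\theta\in[0,1]$ there is a solution with}
\[
 \max_I|\xi|=\theta\Delta,\qquad 2\max_I|\zeta|=(1-\theta)\Delta,\qquad
 \Delta\leq\ell_1^2\mu\,[\,1+40\eta(1+N)\,].
\]

({\bf C.}) \emph{Comparison with observations.} The heterotic relation between
the couplings \cite{Pol} gives $\ell^2=8\pi G/g^2_{\GUT}$. For
$g^2_{\GUT}\approx1/2$ and the present Hubble parameter $H_0$ this means
$\ell^2H_0^2\approx7\cdot10^{-121}$.

Take the flat $\Lambda$CDM scale factor with $\Omega_m=0.3$ and $a=1$ today,
and let $I$ run from the onset of acceleration to the present. At the onset
$a^3=3/14$ and $H^2=2.1H_0^2$. On $I$ the function $U$ grows from
$0.652H_0^3$ to $H_0^3$, and $m$ grows from $0.311H_0$ to $H_0$. Hence
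$0.26\leq\mu/H_0^2\leq0.57$, and the least possible $\Delta$ is a few times
$10^{-121}$. If $I$ starts at nucleosynthesis and radiation is included, then
$N<25$ and $\eta<10^{-80}$, and Theorem 1 gives solutions with
$\Delta<10^{-79}$.

For $\theta=0$ the constant $G$ is exactly stable. For $\theta=1$ the constant
$g_{\GUT}$ is exactly stable, and then so is $\alpha$ at a fixed
renormalization scale \cite{IM}. The latter solutions have exactly the
$\Lambda$CDM expansion and satisfy both bounds (\ref{obs}).

There is also an elementary family with $k=0$ and constant $b$. For constant
$b$ equation (\ref{dil}) is
\begin{equation}\label{bconst}
 \frac{d}{dt}(a^3\dot u)=\eps\ell^2\dot U ,
\end{equation}
and substitution shows that it is solved by
\begin{equation}\label{pow}
 a=|t|^p,\qquad \ell^2=\frac{2\eps(3p-1)}{3p^3(p-1)}\,t^2 .
\end{equation}
Here $p>1$, $t>0$ for $\eps=+1$, and $p<0$, $t<0$ for $\eps=-1$. These
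solutions accelerate and have $\xi=0$, $\zeta=-1/p$, and
$\ell^2H^2\approx2/|p|$ for large $|p|$. The same scaling form was used in four
dimensions in \cite{NOS}.

For constant $b$ the source (\ref{src}) is, with $\lambda=\eps\ell^2$,
\begin{eqnarray*}
 \kappa^2\rho&=&3X-\dot u^2+6\dot\lambda HX,\\
 \kappa^2p_3&=&-2\ddot a/a-X-\dot u^2-2\ddot\lambda X
 -4\dot\lambda H\ddot a/a,\\
 \kappa^2p_6&=&-3\ddot a/a-3X-\dot u^2-6\lambda X\ddot a/a
 -6a^{-3}\tfrac{d}{dt}(a^3X\dot\lambda).
\end{eqnarray*}
Up to terms suppressed by $\eta$, the quantities $\rho$ and $p_3$ have their
Friedmann values and $\kappa^2(\rho+p_6)=-3\ddot a/a$. So during acceleration
the null energy condition is violated in the internal directions, in agreement
with \cite{SW}.

\section{Solutions with eternal acceleration}

Now let $a(t)$ be defined on $[t_1,\infty)$, with
\begin{equation}\label{et}
 \dot a>0,\qquad \ddot a\geq0,\qquad \int_{t_1}^\infty|\dot H|\,dt<\infty .
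\end{equation}
The last condition holds automatically if $\dot H\leq0$. It implies that $H$ is
bounded and has a limit. We assume nothing about the size of $\ell H$. Put
\[
 J(t)=\int_{t_1}^tH^3dt' .
\]

We use $n=\ln a$ as the time variable and denote $d/dn$ by a prime. By
(\ref{et}), $n\to\infty$, $J'=H^2$ and $a^{-2}\leq H^2/\dot a^2(t_1)$. Let
\[
 x=h/H=-\xi/6,\qquad \sigma=1+q=-H'/H\leq1,
\]
and introduce the polynomials
\begin{eqnarray*}
 P(x)&=&1+18x+45x^2+20x^3,\\
 Q(x)&=&3P(x)+21x^2(3+10x+5x^2)\\
 &=&3+54x+198x^2+270x^3+105x^4 .
\end{eqnarray*}
For $x\geq-0.08$,
\begin{equation}\label{mon}
 P_x>10,\qquad Q_x-2P_x=18+216x+690x^2+420x^3>0 .
\end{equation}
So $P$, $Q-2P$ and $Q$ increase there. Since $Q(-0.074)<0<Q(-0.073)$, the
polynomial $Q$ has exactly one root $x_*$ in this range. Equation
(\ref{quartic}) is $Q(-\delta/6)=0$, so $\delta_*=-6x_*$. Numerically,
$x_*\approx-0.0734$ and $\delta_*\approx0.4403$.

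The expression differentiated in (\ref{bal}) equals $my$, where
\[
 y=\eps Wv-H^2P(x)-(3+18x)k/a^2 .
\]
Since $m'=(3-\sigma)m$, equation (\ref{bal}) is equivalent to
\begin{equation}\label{y}
 y'=\sigma y-(3-2\zeta)\eps Wv+H^2Q(x)+(9+54x+63x^2)k/a^2 .
\end{equation}

({\bf A.}) \emph{The obstruction.} Consider a solution with
\begin{equation}\label{hyp}
 \limsup_{t\to\infty}|\xi|<\delta_*,\qquad
 \limsup_{t\to\infty}|\zeta|<\tfrac12 .
\end{equation}
After increasing $t_1$ we may assume that
\[
 x_1\leq x\leq-x_1,\qquad |\zeta|\leq\gamma,
\]
with constants $x_1\in(x_*,0)$ and $\gamma<1/2$. Below, $C$ and the constants
in $O(\cdot)$ do not depend on time. Put
\[
 Y=y+H^2P(x_1),\qquad E=P(x)-P(x_1).
\]
By (\ref{mon}),
\begin{equation}\label{QE}
 E\geq0,\qquad Q(x)-2E\geq Q(x_1)>0 .
\end{equation}
The definition of $y$ and equation (\ref{y}) give
\begin{eqnarray}
 \eps Wv&=&Y+H^2E+O(a^{-2}),\label{Y1}\\
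 Y'&=&\sigma Y-(3-2\zeta)\eps Wv+H^2Q(x)+O(|\sigma|H^2+a^{-2}).\label{Y2}
\end{eqnarray}

First we bound $Y$. For $Z=Y/H$ these relations give
\[
 Z'=-(3-2\zeta-2\sigma)Z+O(H+|H'|).
\]
Here $3-2\zeta-2\sigma\geq1-2\gamma>0$, the function $H$ is bounded, and $|H'|$
is integrable in $n$. By variation of constants, $Z$ is bounded. Consequently
$Y$ is bounded and $\sigma Y=-H'Z=O(|H'|)$. So (\ref{Y2}) becomes
\begin{equation}\label{Y3}
 Y'=-(3-2\zeta)\eps Wv+H^2Q(x)+O(|H'|+a^{-2}),
\end{equation}
and the error term is integrable in $n$.

Next we construct a function that grows whatever the sign of $\zeta$. Let
\[
 \Phi=\frac{Y}{c}-\eps W,\qquad
 c=\begin{cases}3+2\gamma,& Y\geq0,\\ 3-2\gamma,& Y<0 .\end{cases}
\]
The function $\Phi$ is locally Lipschitz. Since $W'=-vW$, we have
$c\,\Phi'=Y'+c\,\eps Wv$ almost everywhere. (On the set $Y=0$ one has $Y'=0$
almost everywhere, so the value of $c$ there is immaterial.) From (\ref{Y1})
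and (\ref{Y3}),
\[
 c\,\Phi'=H^2Q(x)+(c-3+2\zeta)(Y+H^2E)+O(|H'|+a^{-2}).
\]
By the choice of $c$ we have $(c-3+2\zeta)Y\geq0$ and
$c-3+2\zeta\geq-4\gamma>-2$. Therefore (\ref{QE}) gives
\begin{equation}\label{Phi}
 c\,\Phi'\geq Q(x_1)H^2-C(|H'|+a^{-2}).
\end{equation}
We integrate this inequality, using $2<c<4$ and the boundedness of $Y$, and
obtain
\begin{equation}\label{drift}
 -\eps W(t)\ \geq\ \tfrac14Q(x_1)J(t)-C .
\end{equation}

Let $J(\infty)=\infty$. For $\eps=+1$, inequality (\ref{drift}) contradicts
$W>0$, so no solution obeys (\ref{hyp}). For $\eps=-1$ it shows that
$g^2_{\GUT}/G$ tends to infinity at least as fast as $J(t)$.

({\bf B.}) \emph{The threshold is attained.} Suppose that $q\to-1$. Then
$\sigma\to0$ and $\dot a\to\infty$, so $\omega=k/\dot a^2\to0$. We look for a
solution with constant $\varphi$. In this case $v=0$, $\zeta=\xi/2$ and
$y=-H^2[P(x)+(3+18x)\omega]$. Since $\omega'=2q\omega$, equation (\ref{y})
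becomes the first-order equation
\[
 (P_x+18\omega)\,x'=-Q(x)+O(|\sigma|+|\omega|),
\]
uniformly for $x\in[-0.08,0]$.

On this interval $P_x>10$, and $Q$ has the sign of $x-x_*$. Hence, at late
enough times, the equation is regular and the interval is invariant. Outside
any given neighbourhood of $x_*$, the variable $x$ eventually moves towards
$x_*$ with speed bounded away from zero. So there is a solution on a half-line
with $x\to x_*$, that is, with $\xi\to\delta_*$ and $\zeta\to\delta_*/2$. For
$k=0$ and constant $H$ it is explicit:
\[
 a=e^{Ht},\qquad b=e^{x_*Ht},\qquad \varphi=\const .
\]

({\bf C.}) \emph{The case $J(\infty)<\infty$.} Take constant $b$ and solve
(\ref{bconst}) with $\dot u(t_2)=0$ and any prescribed $\ell(t_2)=\ell_2$.
Since $\dot a$ does not decrease,
\[
 \int_{t_2}^t|\dot U|\,dt'\leq\dot a^3+3|k|\dot a\leq C_1\dot a^3,\qquad
 C_1=1+3|k|/\dot a^2(t_1).
\]
As long as $\ell^2\leq2\ell_2^2$, we therefore have
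$|\dot u|\leq2C_1\ell_2^2H^3$. Choose $t_2$ so large that
\[
 2C_1\ell_2^2\int_{t_2}^\infty H^3dt<\ln2 .
\]
Then $\ell^2$ never reaches $2\ell_2^2$. The solution exists for all
$t\geq t_2$, and $u$ has a finite limit. The limit of $H$ is zero because
$J(\infty)<\infty$, so $\zeta=-\dot u/(2H)=O(H^2)\to0$.

Collecting the three cases, we arrive at the main result.

\medskip\noindent
{\bf Theorem 2.} \emph{Let $a(t)$ obey (\ref{et}), with $k=0,\pm1$. Consider
FCY solutions with this scale factor that are defined for all large $t$.}

\emph{(i) Let $\int H^3dt=\infty$. If $\eps=+1$, no solution obeys
(\ref{hyp}), and in particular every solution obeys (\ref{main}). If
$\eps=-1$, every solution obeying (\ref{hyp}) has $g^2_{\GUT}/G\to\infty$.}

\emph{(ii) If $q\to-1$, then for either sign there is a solution with constant
$g^2_{\GUT}/G$ for which (\ref{main}) is an equality.}

\emph{(iii) If $\int H^3dt<\infty$, then for either sign there is a solution in
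which $G$ is constant, $g_{\GUT}$ tends to a finite nonzero limit, and
$\zeta\to0$.}
\medskip

Parts (i) and (ii) both apply to the future of the $\Lambda$CDM model.

({\bf D.}) \emph{How long the variations can stay small.} Let $\eps=+1$, $k=0$
and $H=\const$, and suppose that $|\xi|,|\zeta|\leq\delta=10^{-3}$ during $N$
e-folds starting at $t_1$. We apply case (A) with $\gamma=\delta$ and
$x_1=-\delta/6$. All error terms vanish, and $Q(x_1)\geq3-9\delta$. So
(\ref{Phi}) gives $\Phi'\geq0.99H^2$.

We have $Y=Wv-H^2E$ with $|v|\leq3\delta$ and $0\leq E\leq7\delta$. Hence
$\Phi\leq0$ throughout, while $\Phi(t_1)\geq-1.002\,\ell_1^{-2}-0.003H^2$. It
follows that
\begin{equation}\label{life}
 N\leq1.02\,(\ell_1H)^{-2}+0.01 .
\end{equation}

This estimate is nearly exact for small $\ell_1H$. For constant $b$, equation
(\ref{bconst}) reads $v'+3v=3\ell^2H^2$. If $v(t_1)=0$, then $\ell$ increases
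and $0\leq v\leq\ell^2H^2$, so $W'\geq-H^2$. Thus $|\zeta|=v/2\leq\delta$ for at
least $(\ell_1H)^{-2}-500$ e-folds.

({\bf E.}) \emph{Axion flux.} The symmetries of (\ref{ans}) also allow
$\cH=f\,\mathrm{vol}^{(3)}$, where $f$ is a constant and $\mathrm{vol}^{(3)}$
is the volume form of $g^{(3)}$. This form is closed, and so is
$\varphi^{-3/2}\ast\cH$. Also $F_{MN}\cH^{MNP}=0$. Hence the equations for $B$
and $A$ still hold. The new terms in the metric equations do not contain
$R^{(6)}$, so they preserve the form (\ref{T}). Since $\cH_{MNP}^2=6f^2/a^6$,
the right-hand side of (\ref{dil}) acquires the term $-\frac92\ell^4f^2/a^6$.

For constant $b$ and $\varphi$ we now get
\[
 \eps\,\ddot a\,(\dot a^2+k)=\tfrac32\,\ell^2f^2a^{-3}.
\]
For $\eps=+1$, $k=0$ and $f\neq0$ this is solved by
\[
 \dot a^4=c_0-3\ell^2f^2a^{-2},\qquad c_0>0 .
\]
This solution accelerates forever with $G$ and $g_{\GUT}$ both exactly
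constant. So the conclusion of \cite{IM} does not extend to $f\neq0$.

Part (i) of Theorem 2 does extend. The flux adds the term
$-\frac92\eps\ell^2f^2/(a^4\dot a^2)$ to the right-hand side of (\ref{y}).
Under (\ref{hyp}) we have $|v|<3/2$ at late times, so $\ell^2=O(a^{3/2})$ and
the new term is $O(a^{-5/2})$. It is absorbed in the error term of (\ref{Y2}),
and the proof in case (A) is unchanged. There is no conflict with the solution
above, which has $H\sim1/t$ and hence $\int H^3dt<\infty$.

\section{Conclusions}

We have determined the least time variation of $G$ and $g_{\GUT}$ that FCY
cosmology allows. In a finite epoch at small curvature it is $\ell_1^2\mu$,
with $\mu$ given by (\ref{mu}) and a relative error of at most $40\eta(1+N)$.
For the present epoch this is of order $10^{-121}$. The variation found to be
unavoidable in \cite{IM} therefore need not conflict with any observation.

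The effect accumulates, however. For the heterotic sign, a flat de Sitter stage
can keep both rates small for only about $(\ell_1H)^{-2}$ e-folds. An eternal
accelerated expansion obeying (\ref{et}) can keep them small if and only if
$\int H^3dt$ converges. Otherwise the optimal bound (\ref{main}) holds, and it
is more than $400$ times the present limit on $\dot G/(GH)$.

These are statements about the action (\ref{act}) with an unrestricted source,
which is the setting of \cite{IM}. We have not derived the source from a
microscopic model or studied inhomogeneous perturbations. Terms of higher order
in $\alpha'$, a dilaton potential, or a direct coupling of the dilaton to
matter would modify (\ref{dil}). It remains to be seen whether a threshold like
$\delta_*$ survives these changes, or the motion of the shape moduli of $K$.

\end{document}
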